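\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbative series for a forced anharmonic chain]
{A Short Proof of Convergence of the Perturbative Series for a
Periodically Forced Anharmonic Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garrido, Komorowski, Lebowitz and Olla showed that a weakly anharmonic
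pinned chain, under a non-resonant periodic force, has a periodic state
given by a perturbative series that converges uniformly in the size of
the system. We derive this theorem from Parseval's identity for a single
oscillator and the triangle inequality. No Green's function, spectral
analysis of the chain or energy identity is needed. The same estimate
gives exponential localization, with an explicit rate, in the whole range
of the theorem. We also show that the original statement needs two
corrections, and that the corrected range of convergence is optimal.
\end{abstract}

\keywords{anharmonic chain, periodic force, perturbation series,
diagonal dominance, localization}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the experiment of Fermi, Pasta, Ulam and Tsingou \cite{FPU} it has
been known that a nonlinearity need not spread energy efficiently among
the degrees of freedom of a chain. One way to test this is to shake a
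single particle and ask how far the response extends. In a harmonic chain
the response stays localized if the frequencies of the force avoid the
phonon band, see \cite{GKLO1}.

Garrido, Komorowski, Lebowitz and Olla \cite{GKLO} proved that this
picture survives a weak anharmonicity with bounded second derivatives.
Their main result, \cite[Theorem 3.2]{GKLO}, constructs the periodic state
as the sum of a series which converges geometrically, at a rate that does
not depend on the length of the chain.\footnote{Statements and numbering
are quoted from the arXiv version of \cite{GKLO}. We have not compared
them with the journal version.} Their proof, the only one we know of,
solves the harmonic problem with the Green's function of the damped chain.
This is computed by the method of images and a rank two correction. The
terms of the series are then estimated by an energy identity, separately
for the time harmonics below and above the band. Further arguments give
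regularity and uniqueness.

In this note we replace these steps by one observation. Write the harmonic
operator as $D-S$, where $D$ describes \emph{uncoupled} oscillators and
$S$ adds up the two neighbors of a site. On the scale of squared
frequencies the band has half-width $2$, and the uncoupled oscillators sit
exactly at its center. So, if the harmonics of the force keep a distance
$\delta_*$ from the band, then $\|D^{-1}\|\le 1/(2+\delta_*)$, whatever the
damping. Since $\|S\|\le2$, we get $\|(D-S)^{-1}\|\le1/\delta_*$, and the
series is the Picard iteration of a contraction. Sections \ref{sec:one}
and \ref{sec:proof} contain the complete proof. Because the estimate holds
site by site, it also gives exponential localization without the extra
smallness assumption of \cite[Theorem 3.6]{GKLO}.

The statement in \cite{GKLO} needs two corrections. The constant
$\|V''\|_\infty+3\|U''\|_\infty$ must be $\|V''\|_\infty+4\|U''\|_\infty$,
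and the bounds that are uniform in the length of the chain require
$V'(0)=0$. We prove the theorem in this form, and show in
Proposition \ref{prop:sharp} that it is false without either change. The
long time stability of the periodic state is a separate statement of
\cite{GKLO} and is not considered here.

Our tools are classical. The use of a contraction for non-resonant
problems with a Lipschitz nonlinearity goes back to Dolph \cite{Dolph} and
Mawhin \cite{Mawhin}, and it is also how uniqueness is obtained in
\cite{GKLO}. Inverting the on-site dynamics and treating the coupling as
a perturbation is the idea of the anti-continuum limit of MacKay and Aubry
\cite{MA}; see \cite{SM} for dissipative networks. The resulting bound is
an operator form of the usual estimate for diagonally dominant matrices
\cite{Varah}. Fixed point methods for unforced lattices, based on Fourier
analysis in both space and time, can be found in \cite{HK}. What we add
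is that, with the splitting above, the coupling need not be weak:
diagonal dominance is exactly the non-resonance condition of \cite{GKLO}.

\section{Microscopic dynamics}
\label{sec:micro}

The particles are labelled by $x\in\bbZ_N:=\{-N,\ldots,N\}$. Every
sequence on $\bbZ_N$ is extended by the Neumann convention
\begin{equation}
\label{bc}
u_{N+1}:=u_N,\qquad u_{-N-1}:=u_{-N},
\end{equation}
and $\Delta u_x:=u_{x+1}+u_{x-1}-2u_x$. The displacements obey
\begin{equation}
\label{chain}
\ddot q_x=\Delta q_x-\om_0^2q_x-\ga_x\dot q_x-\nu W_x(q)+f_x(t),
\qquad x\in\bbZ_N .
\end{equation}
Here $\om_0>0$, $\nu\in\bbR$, and
\[
\ga_x:=\ga(\delta_{x,-N}+\delta_{x,N}),\qquad f_x(t):=F(t)\delta_{x,0},
\]
where $\ga\ge0$ and $F$ is real, continuous and $\theta$-periodic. This
includes the forces considered in \cite{GKLO}. The anharmonic term is
\begin{equation}
\label{W}
W_x(q):=V'(q_x)-U'(q_{x+1}-q_x)+U'(q_x-q_{x-1}),
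\end{equation}
with $V,U\in C^2(\bbR)$ such that
\[
a:=\|V''\|_\infty<+\infty,\qquad b:=\|U''\|_\infty<+\infty .
\]
We only use that $a$ and $b$ are Lipschitz constants of $V'$ and $U'$.
Observe that $W_x(0)=V'(0)$.

Put $\om:=2\pi/\theta$ and let $\mathcal I:=[\om_0,\sqrt{\om_0^2+4}\,]$
be the phonon band. Define
\begin{equation}
\label{delta}
\begin{split}
&\delta_*:=\inf\big[\,|(m\om)^2-w^2|:\ m\in\bbZ,\ w\in\mathcal I\,\big],\\
&\mathfrak V:=a+4b,\qquad \nu_0:=\frac{\delta_*}{\mathfrak V},
\end{split}
\end{equation}
with $\nu_0=+\infty$ if $\mathfrak V=0$. Throughout we assume the
non-resonance condition $\delta_*>0$.

\section{Main results}
\label{sec:main}

\subsection{Norms}

Let $L^2$ and $H^2$ be the Lebesgue and Sobolev spaces of real
$\theta$-periodic functions, with
\[
\|u\|^2:=\frac1\theta\int_0^\theta u(t)^2\,\dd t,\qquad
\|u\|_2^2:=\|u\|^2+\|\dot u\|^2+\|\ddot u\|^2 .
\]
For the chain we use $X:=(L^2)^{\bbZ_N}$ and $X_2:=(H^2)^{\bbZ_N}$, with
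\[
\tn{u}^2:=\sum_{x\in\bbZ_N}\|u_x\|^2,\qquad
\tn{u}_2^2:=\sum_{x\in\bbZ_N}\|u_x\|_2^2 .
\]
The second norm dominates the $H^1$ norm in which convergence is stated
in \cite{GKLO}. Functions in $H^2$ are of class $C^1$ and $F$ is
continuous. Hence an element of $X_2$ that solves \eqref{chain} almost
everywhere is a classical solution. The same holds for \eqref{scheme}
below.

\subsection{The perturbative series}

Following \cite{GKLO}, let $Q^{(0)}=q^{(0)}$ be the $\theta$-periodic
solution of \eqref{chain} with $\nu=0$. For $L\ge1$ let $Q^{(L)}$ be the
$\theta$-periodic solution of the linear system
\begin{equation}
\label{scheme}
\ddot Q^{(L)}_x=(\Delta-\om_0^2)Q^{(L)}_x-\ga_x\dot Q^{(L)}_x
-\nu W_x\big(Q^{(L-1)}\big)+f_x,\qquad x\in\bbZ_N .
\end{equation}
Set $q^{(L)}:=\nu^{-L}\big(Q^{(L)}-Q^{(L-1)}\big)$, so that
\begin{equation}
\label{sums}
Q^{(L)}=\sum_{\ell=0}^Lq^{(\ell)}\nu^\ell .
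\end{equation}
The coefficients $q^{(\ell)}$ may depend on $\nu$. When $\nu=0$ all the
$Q^{(L)}$ coincide, and we put $q^{(\ell)}:=0$ for $\ell\ge1$.

\begin{theorem}
\label{thm:main}
Suppose that $\delta_*>0$. Then the functions $Q^{(L)}$ exist and are
unique, $\tn{q^{(0)}}\le\|F\|/\delta_*$, and the following hold.
\begin{enumerate}
\item[(i)] For every $\nu\in\bbR$ and $\ell\ge1$,
\begin{equation}
\label{ratio}
\tn{q^{(\ell+1)}}\le\frac1{\nu_0}\,\tn{q^{(\ell)}} .
\end{equation}
If $V'(0)=0$, this is true for $\ell=0$ as well.
\item[(ii)] For $|\nu|<\nu_0$ the series
$q_{\rm p}:=\sum_{\ell\ge0}q^{(\ell)}\nu^\ell$ converges in $X_2$. Its sum
is the unique $\theta$-periodic solution of \eqref{chain}.
\item[(iii)] If $V'(0)=0$ and $\kappa:=|\nu|/\nu_0<1$, then for all
$L\ge1$
\begin{equation}
\label{tail}
\begin{split}
\tn{q_{\rm p}-Q^{(L-1)}}&\le\frac{\kappa^L}{1-\kappa}\,\tn{q^{(0)}},\\
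\tn{q_{\rm p}-Q^{(L-1)}}_2&\le\frac{C_*\kappa^L}{1-\kappa}\,\tn{q^{(0)}},
\end{split}
\end{equation}
where $C_*:=(\om_0^2+5)(2+\delta_*)/2$. In particular, the convergence is
uniform in $N$ and $\ga$.
\end{enumerate}
\end{theorem}

This is \cite[Theorems 3.2 and 3.3]{GKLO} in corrected form. We prove it
in Section \ref{sec:proof}.

\subsection{Optimality}

The next result shows that both corrections are forced.

\begin{proposition}
\label{prop:sharp}
Fix any $\ga\ge0$.
\begin{enumerate}
\item[(a)] Let $V(q)=aq^2/2$ and $U(r)=br^2/2$, with $a,b\ge0$ and
$a+b>0$. Let $F(t)=2\cos(\om t)$, where $\om^2=\om_0^2+4+\eta$ and
$0<\eta\le\om_0^2$. Then at $\nu=\nu_0$ the sums \eqref{sums} do not
converge in $X$ uniformly in $N$. Moreover, \eqref{ratio} cannot hold for
all $N$ and $\ell\ge0$ with a larger constant in place of $\nu_0$.
\item[(b)] If $V'(0)\ne0$ and $\nu\ne0$, then \eqref{ratio} with $\ell=0$
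fails for large $N$. If also $|\nu|<\nu_0$, so does \eqref{tail} with
$L=1$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. Part (a) with $b>0$ rules out the
value $\delta_*/(a+3b)$ given in \cite{GKLO}. That value comes from the
bound on the anharmonic term in \cite[Section 5.3]{GKLO}, where $|q_x|$ is
counted once instead of twice in estimating
$|q_{x+1}-q_x|+|q_x-q_{x-1}|$. With this slip repaired, the argument there
leads to \eqref{delta}. When $U=0$ the two constants agree. The condition
$V'(0)=0$ holds for all the examples of pinning potentials listed in
\cite{GKLO}.

\subsection{Spatial decay}

\begin{theorem}
\label{thm:decay}
Suppose that $V'(0)=0$ and $|\nu|<\nu_0$. Let
\[
\eps:=\delta_*-|\nu|\mathfrak V,\qquad \beta:=1+|\nu|b,\qquad
\rho:=\log(1+\eps/\beta).
\]
Then there is a constant $A$, independent of $N$ and $\ga$, such that for
all $x\in\bbZ_N$
\begin{equation}
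\label{decay}
\|q_{x,\rm p}\|\le\frac{\|F\|}{\eps}\,e^{-\rho|x|},\qquad
\sup_t\big(|q_{x,\rm p}(t)|+|\dot q_{x,\rm p}(t)|\big)\le Ae^{-\rho|x|}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:decay}.

\subsection{Forces with odd harmonics only}

Let $\bar\delta_*\ge\delta_*$ be defined as in \eqref{delta}, with the
infimum taken over odd $m$. The following contains
\cite[Theorem 3.7]{GKLO}, again with the corrected $\mathfrak V$. It is
proved in Section \ref{sec:odd}.

\begin{theorem}
\label{thm:odd}
Suppose that $V$ and $U$ are even and $F(t+\theta/2)=-F(t)$. Then Theorems
\ref{thm:main} and \ref{thm:decay} hold with $\bar\delta_*$ in place of
$\delta_*$, uniqueness in (ii) being understood among the solutions that
satisfy $q(t+\theta/2)=-q(t)$.
\end{theorem}

\section{A single oscillator with damping}
\label{sec:one}

For $x\in\bbZ_N$ and $u\in H^2$ let
\[
D_xu:=\ddot u+\ga_x\dot u+(\om_0^2+2)u .
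\]
The non-resonance condition enters the proof only through the next lemma.

\begin{lemma}
\label{lm:one}
The map $D_x:H^2\to L^2$ is a bijection. With $K:=(\om_0^2+5)/2$,
\begin{equation}
\label{one}
(2+\delta_*)\|u\|\le\|D_xu\|,\qquad \|u\|_2\le K\|D_xu\|,\qquad u\in H^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $D_x$ multiplies the coefficient of $e^{im\om t}$ by
\[
d_m:=\om_0^2+2-(m\om)^2+i\ga_xm\om ,
\]
and $d_{-m}=\overline{d_m}$. The interval $[\om_0^2,\om_0^2+4]$ has center
$\om_0^2+2$ and half-width $2$, and $(m\om)^2$ lies at distance at least
$\delta_*$ from it. Hence
\[
|d_m|\ge|\operatorname{Re}d_m|\ge2+\delta_*,\qquad
1+(m\om)^2\le\om_0^2+3+|d_m|\le K|d_m| .
\]
So division by $d_m$ maps $L^2$ into $H^2$ and inverts $D_x$. Parseval's
identity gives \eqref{one}.
\end{proof}

\section{Proof of convergence of the series}
\label{sec:proof}

Put $(Du)_x:=D_xu_x$ and $(Su)_x:=u_{x-1}+u_{x+1}$. Then \eqref{chain}
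reads
\begin{equation}
\label{split}
Dq=Sq+f-\nu W(q).
\end{equation}
By \eqref{bc}, each $u_y$ occurs exactly twice among the terms
$u_{x\pm1}$, $x\in\bbZ_N$. Since $(Su)_x^2\le2(u_{x-1}^2+u_{x+1}^2)$, we
have
\begin{equation}
\label{S}
\tn{Su}\le2\tn{u}.
\end{equation}

\subsection{The harmonic chain}

\begin{proposition}
\label{prop:lin}
For each $g\in X$ the equation $Du=Su+g$ has a unique solution
$u=:Rg\in X_2$. The map $R$ is linear and
\begin{equation}
\label{R}
\tn{Rg}\le\frac{1}{\delta_*}\tn{g},\qquad
\tn{Rg}_2\le\frac{C_*}{\delta_*}\tn{g}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{one} and \eqref{S}, the map $u\mapsto D^{-1}(Su+g)$ is a
contraction of $X$, with constant $2/(2+\delta_*)$, and it takes values in
$X_2$. Its unique fixed point satisfies
\[
(2+\delta_*)\tn{u}\le\tn{Du}\le2\tn{u}+\tn{g},
\]
which is the first bound. The second follows from
$\tn{u}_2\le K\tn{Du}\le K(2/\delta_*+1)\tn{g}$.
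\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $u,v\in X$ and $h_x:=|u_x-v_x|$. From \eqref{W} we get, pointwise in
time,
\begin{equation}
\label{lip}
|W_x(u)-W_x(v)|\le(a+2b)h_x+b\,(Sh)_x .
\end{equation}
Thus $W$ maps $X$ to itself, and by \eqref{S} it is Lipschitz with
constant $a+4b=\mathfrak V$. Define
\[
Tu:=R\big(f-\nu W(u)\big).
\]
With $\kappa=|\nu|/\nu_0=|\nu|\mathfrak V/\delta_*$, the bounds \eqref{R}
give
\begin{equation}
\label{T}
\tn{Tu-Tv}\le\kappa\,\tn{u-v},\qquad
\tn{Tu-Tv}_2\le C_*\kappa\,\tn{u-v}.
\end{equation}

By Proposition \ref{prop:lin}, the $\theta$-periodic solutions of
\eqref{split} are exactly the fixed points of $T$. By the same
proposition the scheme is uniquely solvable, with
\[
Q^{(0)}=Rf,\qquad Q^{(L)}=TQ^{(L-1)},\quad L\ge1 .
\]
In particular $\tn{q^{(0)}}\le\|F\|/\delta_*$. If $V'(0)=0$, then $W(0)=0$
and $Q^{(0)}=T0$, so the recursion also holds for $L=0$ with
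$Q^{(-1)}:=0$.

(i) We may assume $\nu\ne0$. Apply the first bound in \eqref{T} to
$u=Q^{(\ell)}$, $v=Q^{(\ell-1)}$ and divide by $|\nu|^{\ell+1}$.

(ii) For $\kappa<1$ the map $T$ is a contraction of $X$. It has a unique
fixed point $q_{\rm p}$, and the iterates $Q^{(L)}$ converge to it in $X$.
They converge in $X_2$ too, because
$\tn{Q^{(L)}-q_{\rm p}}_2\le C_*\kappa\,\tn{Q^{(L-1)}-q_{\rm p}}$.

(iii) By \eqref{T} and induction, for $\ell\ge1$,
\[
\tn{q^{(\ell)}\nu^\ell}\le\kappa^\ell\tn{q^{(0)}},\qquad
\tn{q^{(\ell)}\nu^\ell}_2\le C_*\kappa^\ell\tn{q^{(0)}} .
\]
Summing over $\ell\ge L$ yields \eqref{tail}. \qed

\begin{remark}
The proof also covers the two variants of the theorem mentioned in
\cite{GKLO}. For the undamped infinite chain with $V'(0)=0$, take
$X=\ell^2(\bbZ;L^2)$ and $X_2=\ell^2(\bbZ;H^2)$. Nothing else changes.
For $N=0$ we have $S=2$, so $D-S$ is itself a Fourier multiplier, of
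modulus $\phi(m):=|\om_0^2-(m\om)^2+2i\ga m\om|$. Whenever
$\inf_m\phi(m)>0$, the bounds \eqref{R}, and with them the theorem, hold
with $\delta_*:=\inf_m\phi(m)$ and
$C_*:=\delta_*\sup_m[1+(m\om)^2]/\phi(m)$.
\end{remark}

\section{Proofs of Theorems \ref{thm:decay} and \ref{thm:odd}}

\subsection{Exponential decay}
\label{sec:decay}

Write $q=q_{\rm p}$ and $\alpha_x:=\|q_x\|$. We use \eqref{one},
\eqref{split} and \eqref{lip} with $v=0$, this time without summing over
the sites:
\begin{equation}
\label{site}
\begin{split}
(2+\delta_*)\alpha_x&\le\|D_xq_x\|\\
&\le\beta(\alpha_{x-1}+\alpha_{x+1})+|\nu|(a+2b)\alpha_x+\|F\|\delta_{x,0}.
\end{split}
\end{equation}
Since $2+\delta_*-|\nu|(a+2b)=2\beta+\eps$, it follows that
\begin{equation}
\label{sub}
\eps\alpha_x\le\beta(\alpha_{x+1}-\alpha_x)+\beta(\alpha_{x-1}-\alpha_x)
+\|F\|\delta_{x,0}.
\end{equation}
If $1\le x\le N$ and $\alpha_{x+1}\le\alpha_x$, then \eqref{sub} gives
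$(\beta+\eps)\alpha_x\le\beta\alpha_{x-1}$, that is
\[
\alpha_x\le e^{-\rho}\alpha_{x-1}\le\alpha_{x-1}.
\]
As $\alpha_{N+1}=\alpha_N$, downward induction shows that this holds for
all $1\le x\le N$. The left half of the chain is treated in the same way.
So $\alpha_x\le e^{-\rho|x|}\alpha_0$ and $\alpha_{\pm1}\le\alpha_0$. Now
\eqref{sub} at $x=0$ gives $\eps\alpha_0\le\|F\|$, which proves the first
bound in \eqref{decay}.

Inserting this bound into the last line of \eqref{site}, and using
\eqref{one}, we obtain
\[
\|q_x\|_2\le K\|D_xq_x\|
\le K\Big(1+\frac{2\beta e^{\rho}+|\nu|(a+2b)}{\eps}\Big)\|F\|e^{-\rho|x|}.
\]
The second bound follows from the Sobolev embedding $H^2\subset C^1$,
whose constant depends only on $\theta$. \qed

\subsection{Odd harmonics}
\label{sec:odd}

The functions with $u(t+\theta/2)=-u(t)$ form a closed subspace of $X$
which contains $f$. It is invariant under $S$ and $D^{-1}$. It is also
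invariant under $W$, because $V'$ and $U'$ are odd; in particular
$V'(0)=0$. Its elements have only odd harmonics, so on this subspace
\eqref{one} holds with $\bar\delta_*$. The arguments of Sections
\ref{sec:proof} and \ref{sec:decay}, carried out in this subspace, prove
the theorem. \qed

\appendix

\section{Proof of Proposition \ref{prop:sharp}}
\label{app}

\subsection*{Part (a)}

Here $\delta_*=\eta$ and $W(q)=aq-b\Delta q$. Take $\nu=\nu_0=\eta/(a+4b)$
and $\beta=1+\nu_0b$. Then
\[
\om^2-\om_0^2-\nu_0a=4\beta ,
\]
so $\om$ is the upper edge of the band of the perturbed chain. Let $N\ge1$,
let $q$ be any $\theta$-periodic solution of \eqref{chain}, and put
\[
z_x:=\frac1\theta\int_0^\theta q_x(t)e^{-i\om t}\,\dd t .
\]
There is no damping at the sites $|x|<N$. At these sites \eqref{chain}
gives
\[
-\beta\,(z_{x+1}+2z_x+z_{x-1})=\delta_{x,0}.
\]
Hence $y_x:=(-1)^xz_x$ satisfies $\beta\Delta y_x=\delta_{x,0}$ for
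$|x|<N$. This means that $y$ is affine on each side of the origin, and
that its slope jumps by $1/\beta$ there. Therefore
$y_N+y_{-N}-2y_0=N/\beta$. Since $|y_x|\le\tn{q}$, we conclude that
\begin{equation}
\label{blow}
\tn{q}\ge\frac{N}{4\beta}.
\end{equation}

Suppose that the $Q^{(L)}$ converged in $X$ uniformly in $N$. The map $T$
is continuous, so the limits would be $\theta$-periodic solutions. By
Theorem \ref{thm:main}(i) we have $\tn{Q^{(L)}}\le(L+1)\|F\|/\delta_*$
for all $N$, so the limits would be bounded uniformly in $N$. This
contradicts \eqref{blow}. Finally, if \eqref{ratio} held for all $N$ and
$\ell\ge0$ with a constant larger than $\nu_0$, the convergence at
$\nu=\nu_0$ would be uniform in $N$, which we have just excluded. \qed

\begin{remark}
The potentials need not be exactly quadratic. A violation of
\eqref{ratio} with a larger constant involves one value of $N$ and
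finitely many bounded functions $Q^{(L)}$. It therefore persists when $V$
and $U$ are modified outside a large compact interval, keeping $a$ and
$b$ fixed.
\end{remark}

\subsection*{Part (b)}

Let $\mathbf 1\in X$ have all components equal to $1$. Since
$(D-S)\mathbf 1=\om_0^2\mathbf 1$ and $W(0)=V'(0)\mathbf 1$,
\[
q^{(1)}=-RW\big(q^{(0)}\big)
=-\frac{V'(0)}{\om_0^2}\,\mathbf 1-R\big[W\big(q^{(0)}\big)-W(0)\big].
\]
The first term on the right has norm $|V'(0)|\om_0^{-2}\sqrt{2N+1}$. The
second has norm at most $\mathfrak V\|F\|/\delta_*^2$. So
$\tn{q^{(1)}}\to+\infty$ as $N\to+\infty$, while $\tn{q^{(0)}}$ stays
bounded. This proves the first claim. If $|\nu|<\nu_0$, then \eqref{T}
gives
\[
|\nu|\,\tn{q^{(1)}}\le\tn{Q^{(1)}-q_{\rm p}}+\tn{q_{\rm p}-Q^{(0)}}
\le(1+\kappa)\,\tn{q_{\rm p}-Q^{(0)}},
\]
and the second claim follows. \qed

\end{document}
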